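\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The $p$-Laplacian Cahn--Hilliard equation]{Convergence and stable patterns for the $p$-Laplacian Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time dynamics of the one-dimensional Cahn--Hilliard equation with $p$-Laplacian.
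For $p=2$ only monotone equilibria can be stable.
For $p>2$ and the quartic potential we prove that every solution converges to a single equilibrium, and that an equilibrium with three or more monotone branches is stable exactly when it is a compacton with separated layers.
The stability of these compactons is proved for double wells of any order $\theta\in(1,p)$, and also for the Allen--Cahn equation.
This answers a question of Folino, Plaza and Strani, and settles the stability of the flat-hat solutions of Takeuchi and Yamada.
\end{abstract}

\maketitle

\section{Introduction}

Under the classical Cahn--Hilliard dynamics on an interval, a pattern with many interfaces may survive for a very long time, but it is never stable.
In this paper we show that degenerate diffusion stops this coarsening, and we identify the many-interface patterns that persist.
Let $p\in(1,\infty)$ and $L>0$.
We consider
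\begin{equation}\label{eq:CH}\tag{CH}
u_t=(b(u)\mu_x)_x,\qquad \mu=-(|u_x|^{p-2}u_x)_x+W'(u),
\end{equation}
on $(0,L)$, with $u_x=\mu_x=0$ at the endpoints.
The mobility $b:\R\to(0,\infty)$ is any continuous function, and the model potentials are
\[
W_\theta(s):=\frac{1}{2\theta}|1-s^2|^\theta,\qquad \theta>1.
\]
This is the generalized Cahn--Hilliard model of \cite{FLS}, whose small parameter we have absorbed into $L$.
It conserves the mass $\int u\,dx$ and dissipates the energy
\[
E[u]:=\int\Big(\frac1p|u_x|^p+W(u)\Big)\,dx.
\]
Stability always means Lyapunov stability in $W^{1,p}$ (Definition~\ref{def:stable}).
For linear diffusion and the quartic potential $W_2$ the following is classical.

\begin{theorem}[\cite{CGS,RH}]\label{thm:classical}
Let $p=2$, $W=W_2$ and $b\equiv1$.
Then every solution of \eqref{eq:CH} converges to an equilibrium, and every local minimizer of $E$ with prescribed mass is monotone.
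\end{theorem}

If $\theta<p$, the set of equilibria is much larger.
The transition layer from $-1$ to $1$ then has finite width, so any number of layers can be joined by \emph{plateaus} on which $u=\pm1$.
The resulting equilibria are called \emph{compactons}.
We call a compacton \emph{separated} if all its plateaus, including those at the endpoints, have positive length.
Whether these states are dynamically stable was asked by Folino--Plaza--Strani \cite[Section 1]{FPS} and again by Folino--L\'opez R\'{\i}os--Strani \cite[Section 2]{FLS}.
To our knowledge it was also unknown whether solutions of \eqref{eq:CH} converge when $p>2$.
Our main result answers both questions for the quartic potential.
A \emph{branch} of an equilibrium $\vp$ is a maximal interval on which $\vp'\neq0$.

\begin{theorem}\label{thm:main}
Let $p\in(2,\infty)$ and $W=W_2$.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:CH} converges in $W^{1,p}(0,L)$ to a single equilibrium as $t\to\infty$.
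\item[(ii)] A nonconstant equilibrium is stable if and only if it is a local minimizer of $E$ with prescribed mass.
\item[(iii)] An equilibrium with at least three branches is stable if and only if it is a separated compacton.
\end{itemize}
\end{theorem}

In particular, if $2\ell$ is the width of a layer, $N\geq2$ and $|M|<L-2N\ell$, then there is a continuum of stable equilibria with $N$ interfaces and mass $M$.

The difficulty is that the layers of a compacton can be moved at no cost in energy.
There are further continua of equilibria, formed by chains of compactly supported pulses, cf.\ \cite{Takac,FLS}.
A solution could in principle drift along such a continuum forever, or drift until two layers meet and annihilate.
Local minimality alone does not exclude this, and \eqref{eq:CH} has no comparison principle.
For $p=2$ one rules out drift by the \L ojasiewicz--Simon inequality \cite{Simon,RH}, whose proof needs an analytic energy with a Fredholm second variation.
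For $p>2$ the energy is not analytic, and the leading coefficient of its second variation vanishes on every plateau.
Abstract convergence theorems for nonsmooth energies are available \cite{CM,HM}, but they take a gradient inequality as a hypothesis.
Our main task is to prove such an inequality.

Near separated compactons we obtain it with an explicit exponent and for general potentials.
It then applies equally to the Allen--Cahn equation
\begin{equation}\label{eq:AC}\tag{AC}
u_t=(|u_x|^{p-2}u_x)_x-W'(u),
\end{equation}
which is the equation studied in \cite{FPS}.
This answers the stability question in the whole range of exponents.

\begin{theorem}[Theorem \ref{thm:compacton}]\label{thm:intro-compacton}
Let $1<\theta<p$ and $W=W_\theta$.
Every separated compacton is stable for both \eqref{eq:CH} and \eqref{eq:AC}.
Every solution starting near it converges to a separated compacton with the same number of layers.
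The rate, in $H^{-1}$ and $L^2$ respectively, is exponential if $\theta\leq2$ and $O(t^{-1/(\theta-2)})$ if $\theta>2$.
\end{theorem}

Let us compare this with earlier work on the second-order problem.
Continua of equilibria with flat parts go back to Guedda--V\'eron \cite{GV}, and were studied in phase transition models by Dr\'abek--Man\'asevich--Tak\'a\v{c} \cite{DMT}.
Dr\'abek--Robinson \cite{DR1,DR2} proved that such continua contain local minimizers, and described a subset of their basin of attraction.
Takeuchi--Yamada \cite{TY} considered the Dirichlet problem for
\begin{equation}\label{eq:TY}
u_t=\lambda(|u_x|^{p-2}u_x)_x+|u|^{q-2}u(1-|u|^r),\qquad p>2,\ q\geq2,\ r>0,\ \lambda>0.
\end{equation}
Its sign-changing equilibria with flat hats are parametrized by simplices.
Instability in a boundary case is proved in \cite{TY}, and Takeuchi \cite{Tak} proved stability in an interior case under a restricted class of perturbations.
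Stability under all small perturbations remained open, as recorded in \cite[Section 1]{MY}.
We prove it for every interior point in Corollary~\ref{cor:TY}.

Both gradient inequalities are proved by cutting a function into pieces and comparing each piece with a minimizer of a simpler problem.
Near a separated compacton we cut where the function crosses two fixed levels close to $\pm1$.
Cutting at points determined by the competitor, so that the minimal energy of each piece is explicit, is the technique by which Miura--Yoshizawa \cite{MY} proved local minimality of flat-core $p$-elasticae.
Here we need an upper bound for the energy excess as well as a lower bound.
It comes from the convexity of the energy on the pieces containing the plateaus, and a first integral carries it across the layers.

Near a general equilibrium of the quartic problem we cut into many short pieces instead, as in Morse's method of broken geodesics \cite[\S16]{Milnor}.
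The sum of the minimal energies of the pieces is a function of finitely many variables.
It need not be analytic, but it can be expressed by quadratures.
A theorem of Cluckers--Comte--Rolin--Servi \cite{CCRS} then shows that it is definable in an o-minimal structure, so that Kurdyka's inequality \cite{Kurdyka,BDLS} applies.
The error of the reduction is quadratic in the size of the gradient, in spite of the degeneracy.

The second argument uses the form of the quartic potential, and Theorem~\ref{thm:main}~(iii) says nothing about equilibria with one or two branches.
Thus the following remains open.

\begin{problem}
Does Theorem \ref{thm:main} hold for $W_\theta$ with any $\theta\in(1,p)$?
Which equilibria with one or two branches are local minimizers?
\end{problem}

Section~\ref{sect:prelim} fixes the setting and recalls how a gradient inequality controls the dynamics.
Section~\ref{sect:compacton} treats separated compactons.
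Section~\ref{sect:KL} proves the gradient inequality at every nonconstant equilibrium of the quartic problem, and Section~\ref{sect:main} deduces Theorem~\ref{thm:main}.
Solutions are constructed in Appendix~\ref{sect:existence}.

\section{Preliminary}\label{sect:prelim}

We write $p':=p/(p-1)$ and denote the $L^r$-norm by $\|\cdot\|_r$.
The positive constants $c,C$ may change from line to line.
Throughout the paper the potential satisfies the following condition.
\begin{itemize}
\item[(W)] $W\in C^1(\R)$ is even, $W(\pm1)=0$, $W>0$ elsewhere, and $W(s)+\frac K2s^2$ is convex for some $K>0$.
There are $\theta\in(1,p)$ and $\delta_0\in(0,1)$ such that, for $0<|s-1|\leq\delta_0$, the function $W$ is of class $C^2$ and
\[
c|s-1|^{\theta-2}\leq W''(s)\leq C|s-1|^{\theta-2}.
\]
\end{itemize}
This holds for $W_\theta$ with $1<\theta<p$.
It also holds, with $\theta=2$, for the potential of \eqref{eq:TY}.
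Put $\nu:=\max\{2,\theta\}$ and $\nu':=\nu/(\nu-1)\in(1,2]$.
Integrating the lower bound for $W''$ gives
\begin{equation}\label{eq:monotone}
(W'(s)-W'(t))(s-t)\geq c|s-t|^\nu\qquad(s,t\in[1-\delta_0,1+\delta_0]).
\end{equation}

\subsection{Solutions and stability}

We work on the circle $\T:=\R/2L\Z$ and put $X:=W^{1,p}(\T)$.
From now on $E$ is integrated over $\T$, and $E_J$ denotes the energy on an interval $J$.
By reflection, the Neumann problems on $(0,L)$ are the restrictions of the periodic problems to even functions.
The Dirichlet problem for \eqref{eq:AC} is the restriction to odd functions.

For $u\in X$ we set
\[
w_u:=|u'|^{p-2}u',\qquad \mu[u]:=-w_u'+W'(u),\qquad m[u]:=\frac1{2L}\int_\T W'(u)\,dx,
\]
so that $m[u]$ is the mean of $\mu[u]$.
To treat the two equations together we define
\begin{align*}
Y&:=L^2(\T), & D[u]&:=\|\mu[u]\|_2 &&\text{for \eqref{eq:AC}},\\
Y&:=H^{-1}(\T), & D[u]&:=\|\mu[u]'\|_2 &&\text{for \eqref{eq:CH}},
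\end{align*}
where $D[u]=\infty$ if the distribution in question is not in $L^2$.
An \emph{equilibrium} is a function $\vp\in X$ with $D[\vp]=0$.
For \eqref{eq:CH} we have
\begin{equation}\label{eq:poincare}
\|\mu[u]-m[u]\|_\infty\leq CD[u].
\end{equation}
If $\mu[u]\in L^2$, then $w_u\in H^1$ and $u\in C^1$.
In this case the function
\[
H_u:=\frac1{p'}|u'|^p-W(u)=\frac1{p'}|w_u|^{p'}-W(u)
\]
is absolutely continuous, and
\begin{equation}\label{eq:H}
H_u'=-\mu[u]\,u'.
\end{equation}

\begin{definition}
A \emph{solution} is a map $u\in C([0,\infty);X)$ with $D[u]\in L^2_{\rm loc}([0,\infty))$ which satisfies the equation in distributions, together with the energy identity
\[
E[u(0)]-E[u(t)]=\int_0^t\!\!\int_\T\mu^2\quad\text{for \eqref{eq:AC}},\qquad
E[u(0)]-E[u(t)]=\int_0^t\!\!\int_\T b(u)\mu_x^2\quad\text{for \eqref{eq:CH}}.
\]
\end{definition}

Solutions exist for all initial data in $X$ and for each of the above boundary conditions (Proposition~\ref{prop:existence}).
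We do not use uniqueness; our results apply to every solution.
As long as a solution stays in a bounded subset of $X$, it satisfies
\begin{equation}\label{eq:dissipation}
\frac{d}{dt}E[u]\leq-cD[u]^2,\qquad \|u_t\|_Y\leq CD[u]\qquad\text{for a.e.\ }t.
\end{equation}

\begin{definition}\label{def:stable}
An equilibrium $\vp$ is \emph{stable} if for every $\ve>0$ there is $\delta>0$ such that every solution with $\|u(0)-\vp\|_X<\delta$ satisfies $\|u(t)-\vp\|_X<\ve$ for all $t\geq0$.
Here $u$ ranges over the solutions with the given boundary condition and, for \eqref{eq:CH}, with the same mass as $\vp$.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $\{u_k\}$ be bounded in $X$.
\begin{itemize}
\item[(i)] If $u_k\to\vp$ in $Y$ and $\limsup_kE[u_k]\leq E[\vp]$, then $u_k\to\vp$ in $X$.
\item[(ii)] If $\{\mu[u_k]\}$ is bounded in $L^2$, then along a subsequence $u_k$ converges in $C^1$ to some $\vp$, and $\mu[u_k]\rightharpoonup\mu[\vp]$ in $L^2$.
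\end{itemize}
\end{lemma}

\begin{proof}
In (i) the convergence is uniform and weak in $X$.
Hence $\limsup_k\|u_k'\|_p\leq\|\vp'\|_p$, and the uniform convexity of $L^p$ gives the claim.
In (ii) the sequence $\{w_{u_k}\}$ is bounded in $H^1$, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Compactons}

For $|s|\leq1$ let $f(s):=(p'W(s))^{1/p}$.
Since $\theta<p$, the number $\ell:=\int_0^1ds/f(s)$ is finite.
Let $U:\R\to[-1,1]$ be the odd function with $U'=f(U)$ on $(-\ell,\ell)$ and $U=1$ on $[\ell,\infty)$.
Then $U\in C^1(\R)$ and $\mu[U]=0$.
The energy of $U$ is
\[
\sigma:=\int_{-1}^1f(s)^{p-1}\,ds.
\]

\begin{definition}
Let $n\geq2$ be even.
A \emph{compacton with $n$ layers} is a function $\vp\in X$ of the form
\[
\vp(x)=(-1)^jU(x-\zeta_j)\qquad\text{for }x\in[\zeta_{j-1}+\ell,\zeta_{j+1}-\ell],\ j\in\Z,
\]
where $\zeta_{j+n}=\zeta_j+2L$ and $\zeta_{j+1}-\zeta_j\geq2\ell$.
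Its \emph{plateaus} are the intervals $[\zeta_j+\ell,\zeta_{j+1}-\ell]$.
It is \emph{separated} if all of them have positive length.
\end{definition}

Every compacton satisfies $\mu[\vp]=0$ and $E[\vp]=n\sigma$.
A compacton of the Neumann problem with $N$ layers in $(0,L)$ is an even compacton with $n=2N$.

\subsection{Gradient inequalities}

The arguments of this subsection are standard, cf.\ \cite{Simon,AK,CM}.
We include them in the form needed later.

\begin{lemma}\label{lem:omega}
Let $u$ be a solution which is bounded in $X$.
Then every sequence $s_k\to\infty$ has a subsequence along which $u(s_k)$ converges in $X$ to an equilibrium $\vp$ with $E[\vp]=\lim_{t\to\infty}E[u(t)]$.
\end{lemma}

\begin{proof}
By \eqref{eq:dissipation} we have $\int_0^\infty D[u]^2\,dt<\infty$.
Hence there are $t_k\in[s_k,s_k+1]$ with $D[u(t_k)]\to0$, and $\|u(t_k)-u(s_k)\|_Y\to0$.
By Lemma~\ref{lem:compact}~(ii), and \eqref{eq:poincare} in the case of \eqref{eq:CH}, a subsequence of $u(t_k)$ converges in $C^1$ to an equilibrium $\vp$.
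Its energy is $\lim_{t\to\infty}E[u(t)]$.
Now Lemma~\ref{lem:compact}~(i) applies to $u(s_k)$.
\end{proof}

\begin{definition}
Let $\A\subset X$ be closed, $\vp\in\A$, and $B_\rho:=\{u\in\A\mid\|u-\vp\|_X\leq\rho\}$.
We say that the \emph{gradient inequality holds on $B_\rho$} if there are $\eta>0$ and $\psi\in C([0,\eta))\cap C^1((0,\eta))$, with $\psi(0)=0$ and $\psi'>0$, such that every $u\in B_\rho$ satisfies $|E[u]-E[\vp]|<\eta$ and
\begin{equation}\label{eq:GI}
\psi'\big(|E[u]-E[\vp]|\big)\,D[u]\geq1\qquad\text{whenever }E[u]\neq E[\vp].
\end{equation}
\end{definition}

In particular, all equilibria in $B_\rho$ then have the energy $E[\vp]$.

\begin{lemma}\label{lem:trap}
Suppose that the gradient inequality holds on $B_\rho$.
For every $\ve\in(0,\rho)$ there is $\delta>0$ with the following property.
Let $u$ be a solution with values in $\A$ such that $\|u(0)-\vp\|_X<\delta$, and such that
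\[
e(t):=E[u(t)]-E[\vp]\geq0\qquad\text{whenever }u(t)\in B_\rho.
\]
Then $\|u(t)-\vp\|_X<\ve$ for all $t$.
Moreover, $u(t)$ converges in $X$ to an equilibrium $u_\infty$ with $E[u_\infty]=E[\vp]$, and $\|u(t)-u_\infty\|_Y\leq C\psi(e(t))$.
\end{lemma}

\begin{proof}
Suppose that $u$ stays in $B_\rho$ during $[t_1,t_2]$.
Where $e>0$, \eqref{eq:dissipation} and \eqref{eq:GI} give
\[
-\frac{d}{dt}\psi(e)\geq c\,\psi'(e)D[u]^2\geq c\|u_t\|_Y.
\]
Once $e$ vanishes, $u$ is stationary on the rest of $[t_1,t_2]$.
Hence
\begin{equation}\label{eq:length}
\int_{t_1}^{t_2}\|u_t\|_Y\,dt\leq C\psi(e(t_1)).
\end{equation}
If the first assertion failed, there would be solutions $u_k$ with $u_k(0)\to\vp$ in $X$ and first times $t_k$ with $\|u_k(t_k)-\vp\|_X=\ve$.
By \eqref{eq:length} we have $u_k(t_k)\to\vp$ in $Y$, while $E[u_k(t_k)]\leq E[u_k(0)]\to E[\vp]$.
This contradicts Lemma~\ref{lem:compact}~(i).
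Thus \eqref{eq:length} holds with $t_2=\infty$, and $u(t)$ converges in $Y$.
The remaining assertions follow from Lemma~\ref{lem:omega} and \eqref{eq:GI}.
\end{proof}

\section{Stability of separated compactons}\label{sect:compacton}

In this section we prove the following form of Theorem~\ref{thm:intro-compacton}.
It does not require the perturbation to preserve the mass or any symmetry.

\begin{theorem}\label{thm:compacton}
Assume \textup{(W)} and consider either \eqref{eq:AC} or \eqref{eq:CH} on $\T$.
Let $\vp$ be a separated compacton with $n$ layers.
For every $\ve>0$ there is $\delta>0$ such that every solution with $\|u(0)-\vp\|_X<\delta$ satisfies $\|u(t)-\vp\|_X<\ve$ for all $t\geq0$.
Moreover, $u(t)$ converges in $X$ to a separated compacton $u_\infty$ with $n$ layers, and
\[
\|u(t)-u_\infty\|_Y\leq
\begin{cases}
C\exp(-ct) & \text{if }\theta\leq2,\\
C(1+t)^{-1/(\theta-2)} & \text{if }\theta>2.
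\end{cases}
\]
\end{theorem}

\subsection{Decomposition of the energy}

Fix $\vp$ as in the theorem, and let $2d>0$ be the length of its shortest plateau.
Put $a:=1-\delta_0/2$ and $\ell_a:=\int_a^1ds/f(s)$.
The function $\vp$ crosses the levels $\pm a$ at $2n$ points, each time with nonzero slope.

Let $\|u-\vp\|_X\leq\rho$ with $\rho$ small.
By the intermediate value theorem, near each of these points we can choose a point where $u$ takes the same value $\pm a$.
The distances between corresponding points can be made to tend to zero with $\rho$.
The new points divide $\T$ into $n$ \emph{cores}, on which $u$ passes from $\mp a$ to $\pm a$, and $n$ \emph{caps}, at both ends of which $u$ has the same value $\pm a$.
For small $\rho$ we have:
\begin{itemize}
\item on each core, $|u|\leq1-\delta_0/4$ and $|\vp'|\geq c$;
\item each cap has length at least $2\ell_a+d$, and $|u\mp1|\leq\delta_0$ on it.
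\end{itemize}
Since $W$ is even, it suffices to discuss cores from $-a$ to $a$ and caps near $+1$.

Let $J$ be a core.
Since $W=f^p/p'$ on $[-1,1]$, Young's inequality gives
\[
R(\xi,s):=\frac1p|\xi|^p-f(s)^{p-1}\xi+W(s)\geq0,
\]
with equality only for $\xi=f(s)$.
As in \cite{Modica}, we write
\begin{equation}\label{eq:core}
E_J[u]=\int_{-a}^af^{p-1}\,ds+e_J,\qquad e_J:=\int_JR(u',u)\,dx\geq0.
\end{equation}

Now let $J$ be a cap.
Let $v$ be the function on $J$ which rises from $a$ to $1$ along a translate of $U$, equals $1$ on a middle interval $P$, and descends symmetrically to $a$.
Then $|P|\geq d$ and $\mu[v]=0$ in $J$.
The energy of $v$ does not depend on the length of $J$, so that
\begin{equation}\label{eq:cap}
E_J[u]=2\int_a^1f^{p-1}\,ds+e_J,\qquad e_J:=E_J[u]-E_J[v].
\end{equation}
The difference $z:=u-v$ vanishes at the ends of $J$.
Testing $\mu[v]=0$ with $z$, we obtain
\[
e_J=\int_J\Big(\frac{|u'|^p}{p}-\frac{|v'|^p}{p}-w_vz'\Big)dx+\int_J\Big(W(u)-W(v)-W'(v)z\Big)dx.
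\]
Both integrands are nonnegative by convexity, and $v\equiv1$ on $P$.
Hence
\begin{equation}\label{eq:plateau}
e_J\geq E_P[u]\geq0,
\end{equation}
and $e_J=0$ only if $u=v$.

Summing \eqref{eq:core} and \eqref{eq:cap} gives the following lemma.
For model potentials, local minimality goes back to \cite{DR1,DR2}.

\begin{lemma}\label{lem:localmin}
If $\rho$ is small and $\|u-\vp\|_X\leq\rho$, then
\[
E[u]-E[\vp]=\sum_Je_J\geq0,
\]
where $J$ ranges over all cores and caps.
If $E[u]=E[\vp]$, then $u$ is a separated compacton with $n$ layers.
\end{lemma}

\subsection{Upper bound for the excess}

The key estimate is the following.

\begin{proposition}\label{prop:loj}
For both equations there are $\rho,C>0$ such that
\[
0\leq E[u]-E[\vp]\leq CD[u]^{\nu'}\qquad\text{whenever }\|u-\vp\|_X\leq\rho.
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu[u]$ and $D=D[u]$.
We may assume $D\leq1$.
Then $\|\mu\|_2\leq C$, where for \eqref{eq:CH} we use \eqref{eq:poincare}.
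By Lemma~\ref{lem:compact}~(ii), $\|u-\vp\|_{C^1}$ is as small as we wish if $\rho$ is small.
None of the constants below increases when $\rho$ is decreased.

\textbf{Step 1} (\textsl{Caps})\textbf{.}
Let $J$ be a cap, with $v$ and $z$ as above.
By $\mu[v]=0$, \eqref{eq:monotone} and $\nu\geq2$,
\[
\int_J\mu z\,dx=\int_J\Big((w_u-w_v)z'+(W'(u)-W'(v))z\Big)dx\geq c\|z\|_{L^2(J)}^\nu.
\]
Hence $\|z\|_{L^2(J)}\leq C\|\mu\|_2^{1/(\nu-1)}$.
Since $E_J$ is convex on functions with values in $[1-\delta_0,1+\delta_0]$, we deduce that
\begin{equation}\label{eq:cap-bound}
e_J\leq\int_J\mu z\,dx\leq C\|\mu\|_2^{\nu'}.
\end{equation}

Next we show that, at the left endpoint $y$ of $J$,
\begin{equation}\label{eq:flux}
|w_u(y)-w_v(y)|\leq\|\mu\|_1.
\end{equation}
Suppose that $z'(y)>0$.
By Rolle's theorem $z'$ has a first zero $y_1$ in $J$.
On $(y,y_1)$ we have $z>0$, and hence
\[
(w_u-w_v)'=W'(u)-W'(v)-\mu\geq-|\mu|.
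\]
Since $w_u-w_v$ is positive at $y$ and vanishes at $y_1$, integration gives \eqref{eq:flux}.
The case $z'(y)<0$ is symmetric, and the case $z'(y)=0$ is trivial.

\textbf{Step 2} (\textsl{Cores})\textbf{.}
Let $J$ be a core.
Its right endpoint $y$ is the left endpoint of a cap.
There $u(y)=v(y)$ and $H_v(y)=0$, so \eqref{eq:flux} gives $|H_u(y)|\leq C\|\mu\|_1$.
By \eqref{eq:H} we obtain $|H_u|\leq C\|\mu\|_1$ on all of $J$.
Since $u$ is $C^1$-close to $\vp$, both $u'$ and $f(u)$ lie in a fixed compact subset of $(0,\infty)$ on $J$.
Now $R(\xi,s)$ is the first-order Taylor remainder of $\xi^p/p$ at $f(s)$, and $p'H_u=(u')^p-f(u)^p$.
Therefore
\[
R(u',u)\leq C(u'-f(u))^2\leq CH_u^2,\qquad\text{and so}\qquad e_J\leq C\|\mu\|_2^2.
\]
Together with \eqref{eq:cap-bound}, $\nu'\leq2$ and $\|\mu\|_2\leq C$, this proves
\begin{equation}\label{eq:excess}
E[u]-E[\vp]\leq C\|\mu\|_2^{\nu'}.
\end{equation}
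This is the assertion for \eqref{eq:AC}.

\textbf{Step 3} (\textsl{The mean of the chemical potential})\textbf{.}
For \eqref{eq:CH} it remains to prove that $m:=m[u]$ satisfies $|m|\leq CD$.
Note that $m\to m[\vp]=0$ as $\rho\to0$.
Take two consecutive caps.
On each of their middle intervals $P$, \eqref{eq:plateau}, \eqref{eq:cap-bound} and \eqref{eq:poincare} give
\[
\int_P|H_u|\,dx\leq CE_P[u]\leq C(|m|+D)^{\nu'}.
\]
Since $|P|\geq d$, the two caps contain points $x_1$ and $x_2$ with $|H_u(x_i)|\leq C(|m|+D)^{\nu'}$.
By \eqref{eq:H},
\[
H_u(x_2)-H_u(x_1)=-m\big(u(x_2)-u(x_1)\big)-\int_{x_1}^{x_2}(\mu-m)u'\,dx.
\]
Here $|u(x_2)-u(x_1)|\geq2(1-\delta_0)$, because the caps lie near opposite wells.
Using $D\leq1$, we find $|m|\leq CD+C|m|^{\nu'}$.
As $\nu'>1$, the last term can be absorbed for small $\rho$.
Thus $\|\mu\|_2\leq CD$, and \eqref{eq:excess} completes the proof.
\end{proof}

\subsection{Dynamical stability}

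\begin{proof}[Proof of Theorem \ref{thm:compacton}]
By Proposition~\ref{prop:loj}, the gradient inequality holds near $\vp$ with $\A=X$ and $\psi(s)=Cs^{1/\nu}$.
Stability and convergence follow from Lemmas~\ref{lem:trap} and \ref{lem:localmin}.
The excess $e(t)=E[u(t)]-E[\vp]$ satisfies $\frac{d}{dt}e\leq-c\,e^{2/\nu'}$ by \eqref{eq:dissipation}.
Hence it decays exponentially if $\theta\leq2$, and $e(t)\leq C(1+t)^{-\theta/(\theta-2)}$ if $\theta>2$.
The rates follow from $\|u(t)-u_\infty\|_Y\leq Ce(t)^{1/\nu}$.
\end{proof}

For the second-order equation, smallness in $L^\infty$ is enough.

\begin{corollary}\label{cor:TY}
Assume \textup{(W)} and let $\vp$ be a separated compacton.
For every $\ve>0$ there is $\delta>0$ such that every solution of \eqref{eq:AC} with $\|u(0)-\vp\|_\infty\leq\delta$ satisfies $\|u(t)-\vp\|_\infty<\ve$ for all $t\geq0$, and converges to a separated compacton.

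In particular, an equilibrium of the Dirichlet problem for \eqref{eq:TY} is stable in $L^\infty$ if each of its nodal intervals contains a flat hat of positive length.
\end{corollary}

\begin{proof}
Put $z:=u-\vp$ and $z_*:=(z-\delta\exp(Kt))_+$.
Test the equation for $z$ with $z_*$.
Since $W'(s)+Ks$ is nondecreasing, we get $\frac{d}{dt}\|z_*\|_2^2\leq2K\|z_*\|_2^2$, and hence $z_*\equiv0$.
The same argument applies to $-z$, so $\|z(t)\|_\infty\leq\delta\exp(Kt)$.
By the convexity of $E+\frac K2\|\cdot\|_2^2$,
\[
\frac12\frac{d}{dt}\|z\|_2^2=-\int_\T\mu[u]z\,dx\leq E[\vp]-E[u]+\frac K2\|z\|_2^2.
\]
Integrating over $(0,1)$ and using the monotonicity of the energy, we obtain $E[u(1)]\leq E[\vp]+C\delta^2$.
By Lemma~\ref{lem:compact}~(i), $u(1)$ is close to $\vp$ in $X$ if $\delta$ is small.
Theorem~\ref{thm:compacton} applies from time $1$ on.

Equation \eqref{eq:TY} becomes \eqref{eq:AC} after rescaling $x$.
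An equilibrium $\vp$ with a flat hat, on which $\vp=\pm1$, has $H_\vp\equiv0$ by \eqref{eq:H}.
Under the stated assumption its odd extension is therefore a separated compacton.
\end{proof}

\section{Gradient inequality for the quartic potential}\label{sect:KL}

In this section and the next we consider \eqref{eq:CH} with $p>2$ and $W=W_2$.
Note that $W''\geq-1$.
Our aim is the following

\begin{theorem}\label{thm:KL}
Let $\vp\in X$ be a nonconstant equilibrium with mass $M$, and let $\A=\{u\in X\mid\int_\T u\,dx=M\}$.
Then the gradient inequality holds on $B_\rho$ for some $\rho>0$.
\end{theorem}

\subsection{Structure of equilibria}

\begin{lemma}\label{lem:structure}
Let $\vp$ be a nonconstant equilibrium with $\mu[\vp]=m_0$, and let $c_-<c_+$ be its minimum and maximum.
\begin{itemize}
\item[(i)] $\vp'(x)=0$ if and only if $\vp(x)\in\{c_-,c_+\}$.
\item[(ii)] If $s\in\{c_-,c_+\}$ and $W'(s)=m_0$, then $W''(s)>0$.
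\item[(iii)] If $W'(c_-)=W'(c_+)=m_0$, then $\vp$ is a compacton.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:H} we have $|\vp'|^p/p'=\Pi(\vp)$, where $\Pi(s)=W(s)-m_0s+h_0$ for some constant $h_0$.
The quartic $\Pi$ vanishes at $c_\pm$ and is nonnegative between them.
Hence $\Pi(s)=(s-c_-)(c_+-s)Q(s)$, where $Q$ is a strictly concave quadratic with $Q\geq0$ on $[c_-,c_+]$.
It follows that $Q>0$ on $(c_-,c_+)$, and that $Q$ has at most simple zeros at $c_\pm$.
This proves (i) and (ii).
In case (iii) we have $\Pi(s)=\frac14(s-c_-)^2(s-c_+)^2$.
Comparing the coefficients of $s^3$ and $s^2$ gives $c_\pm=\pm1$.
Thus $\Pi=W$ and $|\vp'|=f(\vp)$, so $\vp$ is a compacton.
\end{proof}

In particular, each branch of $\vp$ runs monotonically between $c_-$ and $c_+$, and there are finitely many branches.

\subsection{Definability of the action}

We call a set or function \emph{definable} if it is definable in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{DM}.
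Semialgebraic sets are definable.
Definability is preserved under sums, products, compositions, differentiation, and infima and suprema over definable families.
A definable function of one variable is monotone on $(0,\eta)$ for small $\eta$.
We use two further results.

\begin{proposition}[{\cite[Remark 2.3 and Theorem 2.4]{CCRS}}]\label{prop:CCRS}
Let $\mathcal{C}^\R(\R^k)$ be the $\R$-algebra generated by the real powers and the logarithms of positive globally subanalytic functions on $\R^k$.
Its elements are definable.
If $g\in\mathcal{C}^\R(\R^{k+1})$ and $g(y,\cdot)$ is integrable for every $y\in\R^k$, then $y\mapsto\int_\R g(y,s)\,ds$ belongs to $\mathcal{C}^\R(\R^k)$.
\end{proposition}

\begin{proposition}[{\cite[Section 4]{BDLS}}, extending \cite{Kurdyka}]\label{prop:BDLS}
Let $g:\R^k\to\R$ be lower semicontinuous and definable, and let $\Omega\subset\R^k$ be a ball.
There are $\eta_0>0$ and a strictly increasing definable function $\psi_0\in C([0,\eta_0))\cap C^1((0,\eta_0))$ with $\psi_0(0)=0$ such that
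\[
\psi_0'(|g(y)|)\,|\xi|\geq1
\]
for all $y\in\Omega$ with $0<|g(y)|<\eta_0$ and all Clarke subgradients $\xi$ of $g$ at $y$.
\end{proposition}

The gradient at $y$ of a $C^1$-function touching $g$ from below at $y$ is a Fr\'echet subgradient, and hence a Clarke subgradient.
After decreasing $\eta_0$ we may assume that $\psi_0'$ is positive and nonincreasing.
Indeed, $\psi_0'$ is monotone near $0$, and if it is nondecreasing we can replace $\psi_0$ by a linear function.

For a fixed $\tau>0$ we define the action
\[
S(\alpha,\beta,m):=\min\left\{\int_0^\tau\Big(\frac1p|v'|^p+W(v)-mv\Big)dx\ \middle|\ v(0)=\alpha,\ v(\tau)=\beta\right\}.
\]
The minimum is taken in $W^{1,p}(0,\tau)$ and is attained by the direct method.

\begin{lemma}\label{lem:definable}
The function $S:\R^3\to\R$ is upper semicontinuous and definable.
\end{lemma}

\begin{proof}
Upper semicontinuity follows by adding affine functions to a minimizer.
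For definability we may assume $\alpha\leq\beta$ by symmetry.
Put $V(s):=W(s)-ms$.
Given $r\leq\alpha$ and $t\geq\beta$, let $\iota:=1$ on $[\alpha,\beta]$ and $\iota:=2$ on the rest of $[r,t]$.
For $h\geq h_*:=-\min_{[r,t]}V$ define
\[
\Phi(r,t,h):=\int_r^t\iota\,\big(p'(V+h)\big)^{1/p'}ds-h\tau.
\]
We claim that
\begin{equation}\label{eq:minimax}
S(\alpha,\beta,m)=\inf_{r\leq\alpha,\ t\geq\beta}\ \sup_{h\geq h_*}\Phi(r,t,h).
\end{equation}

Let $v$ be a competitor with range $[r,t]$.
For $h\geq h_*$, Young's inequality gives
\begin{equation}\label{eq:young}
\frac1p|v'|^p+V(v)\geq\big(p'(V(v)+h)\big)^{1/p'}|v'|-h.
\end{equation}
Since $v$ takes each value $s\in(r,t)$ at least $\iota(s)$ times, integration shows that the action of $v$ is at least $\Phi(r,t,h)$.
This proves ``$\geq$'' in \eqref{eq:minimax}.

Conversely, fix $r$ and $t$.
Travelling from $\alpha$ to $r$, then to $t$, and then to $\beta$, with speed $|v'|=(p'(V(v)+h))^{1/p}$, takes the time
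\[
T(h):=\int_r^t\iota\,\big(p'(V+h)\big)^{-1/p}ds\in[0,\infty].
\]
The function $T$ is continuous on $(h_*,\infty)$, tends to $0$ as $h\to\infty$, and tends to $T(h_*)$ as $h\downarrow h_*$.
If $T(h_*)>\tau$, choose $h>h_*$ with $T(h)=\tau$.
Otherwise take $h=h_*$, and let $v$ rest for the remaining time $\tau-T(h_*)$ at a point where $V=-h_*$.
In both cases we obtain a competitor with equality in \eqref{eq:young}, whose action is $\Phi(r,t,h)$.
This proves \eqref{eq:minimax}.

Finally, $\Phi+h\tau$ is a linear combination of two values of
\[
G(r,t,m,h):=\int_\R\mathbf{1}_{\{r<s<t\}}\big(p'(W(s)-ms+h)\big)_+^{1/p'}\,ds.
\]
The integrand is the indicator function of a semialgebraic set times a real power of a positive semialgebraic function.
Hence $G$ is definable by Proposition~\ref{prop:CCRS}, and so is $S$ by \eqref{eq:minimax}.
\end{proof}

\subsection{Finite-dimensional reduction}

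\begin{proof}[Proof of Theorem \ref{thm:KL}]
Let $m_0:=\mu[\vp]$.
We first consider $u\in\A$ with
\begin{equation}\label{eq:gamma}
\|u-\vp\|_X\leq\gamma,\qquad D:=D[u]\leq\gamma,
\end{equation}
where $\gamma>0$ is small.
Write $\mu=\mu[u]$ and $m=m[u]$.
As $\gamma\to0$, we have $m\to m_0$ and $w_u'=W'(u)-\mu\to w_\vp'$ uniformly, by \eqref{eq:poincare}.
Also $u\to\vp$ in $C^1$, by Lemma~\ref{lem:compact}~(ii).

\textbf{Step 1} (\textsl{Coercivity on short intervals})\textbf{.}
By Lemma~\ref{lem:structure}~(i) and (ii), there is $\kappa\in(0,1)$ such that
\[
\max\{|w_\vp|,\ |w_\vp'|,\ W''(\vp)\}\geq4\kappa\qquad\text{on }\T.
\]
Divide $\T$ by points $x_1,\dots,x_k$, with $x_0:=x_k$, into intervals of equal length $\tau\leq1$.
Fix a small $\gamma$.
By uniform continuity, for all small $\tau$, one of the following holds throughout each of these intervals $J$:
\[
\text{(a) }\ |w_u|\geq2\kappa,\qquad\text{(b) }\ |w_u'|\geq2\kappa,\qquad\text{(c) }\ W''(u)\geq2\kappa.
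\]
In this step all constants are independent of $\tau$ and $u$.

Put $E^m_J[v]:=E_J[v]-m\int_Jv\,dx$.
Let $v\in X$ be a function which, on each $J$, minimizes $E^m_J$ with the boundary values of $u$.
Then $v\in C^1(J)$ and $\mu[v]=m$ in $J$.
Comparison with $u$ gives $\int_J|v'|^p\,dx\leq C\tau$.
Hence $z:=u-v$ satisfies $\|z\|_\infty\leq C\tau$.
We claim that, for small $\tau$,
\begin{equation}\label{eq:coercive}
\int_J\Big((w_u-w_v)z'+(W'(u)-W'(v))z\Big)dx\geq\kappa\|z\|_{L^2(J)}^2.
\end{equation}

In case (c) we have $W''\geq\kappa$ between $u(x)$ and $v(x)$ for small $\tau$, and \eqref{eq:coercive} follows.
In case (b) the function $w_u$ is monotone on $J$, and $|w_u(x)|\geq2\kappa|x-\bar x|$ for some $\bar x\in J$.
Thus in both cases (a) and (b),
\[
\int_J|u'|^{2-p}\,dx=\int_J|w_u|^{-\frac{p-2}{p-1}}\,dx\leq C\tau^{\frac1{p-1}}.
\]
Since $p>2$, we have the elementary inequality $(w_u-w_v)z'\geq\frac12|u'|^{p-2}|z'|^2$.
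As $z$ vanishes at the ends of $J$, the Cauchy--Schwarz inequality yields
\[
\|z\|_{L^2(J)}^2\leq\tau\int_J|u'|^{2-p}\,dx\int_J|u'|^{p-2}|z'|^2\,dx\leq C\tau^{p'}\int_J(w_u-w_v)z'\,dx.
\]
If $C\tau^{p'}\leq\frac12$, this and $W''\geq-1$ prove \eqref{eq:coercive}.
We now fix $\tau$, and allow constants to depend on it.

\textbf{Step 2} (\textsl{Error estimates})\textbf{.}
The left-hand side of \eqref{eq:coercive} equals $\int_J(\mu-m)z\,dx$.
By \eqref{eq:poincare} we therefore have
\begin{equation}\label{eq:z}
\|z\|_2\leq CD.
\end{equation}
The minimality of $v$, the convexity of $|\cdot|^p$, and $W''\geq-1$ give
\begin{equation}\label{eq:energy-error}
0\leq E^m_J[u]-E^m_J[v]\leq\int_J(\mu-m)z\,dx+\frac12\|z\|_{L^2(J)}^2\leq CD^2.
\end{equation}
By Rolle's theorem $w_u-w_v$ vanishes somewhere in $J$.
Its derivative is $W'(u)-W'(v)-(\mu-m)$, so $|w_u-w_v|\leq CD$ on $J$.
Since $w_u$ is continuous on $\T$, we conclude that
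\begin{equation}\label{eq:jump}
|w_v(x_i-)-w_v(x_i+)|\leq CD\qquad(1\leq i\leq k).
\end{equation}

\textbf{Step 3} (\textsl{The reduced energy})\textbf{.}
For $\tilde y=(\alpha_1,\dots,\alpha_k,\tilde m)\in\R^{k+1}$, with $\alpha_0:=\alpha_k$, let
\[
F(\tilde y):=\sum_{i=1}^kS(\alpha_{i-1},\alpha_i,\tilde m)+\tilde mM.
\]
By Lemma~\ref{lem:definable}, $F$ is upper semicontinuous and definable.
The point $y:=(u(x_1),\dots,u(x_k),m)$ lies in a fixed ball $\Omega$.
Since $u$ has mass $M$, summing \eqref{eq:energy-error} gives
\begin{equation}\label{eq:F-error}
0\leq E[u]-F(y)\leq C_1D^2
\end{equation}
for some constant $C_1$.

Let $\chi_i$ be the piecewise affine function with $\chi_i(x_j)=\delta_{ij}$.
Define
\[
\tilde F(\tilde y):=E[\tilde v]+\tilde m\Big(M-\int_\T\tilde v\,dx\Big),\qquad \tilde v:=v+\sum_{i=1}^k(\alpha_i-u(x_i))\chi_i.
\]
Then $\tilde F$ is of class $C^1$, and $F\leq\tilde F$ with equality at $y$.
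Using $\mu[v]=m$ in each $J$, we compute
\[
\partial_{\alpha_i}\tilde F(y)=w_v(x_i-)-w_v(x_i+),\qquad \partial_{\tilde m}\tilde F(y)=\int_\T z\,dx.
\]
By \eqref{eq:z} and \eqref{eq:jump}, the lower semicontinuous definable function $g:=E[\vp]-F$ thus has a subgradient at $y$ of norm at most $CD$.

\textbf{Step 4} (\textsl{Conclusion})\textbf{.}
Let $\eta_0$ and $\psi_0$ be given by Proposition~\ref{prop:BDLS} for $g$ and $\Omega$, with $\psi_0'$ nonincreasing.
Choose $\rho\leq\gamma$ so that $e:=|E[u]-E[\vp]|<\eta:=\min\{1,\eta_0/2\}$ on $B_\rho$.
Let $u\in B_\rho$ with $e>0$.
There are three cases.
\begin{itemize}
\item If $D>\gamma$, then $De^{-1/2}\geq\gamma$.
\item If $D\leq\gamma$ and $C_1D^2\geq e/2$, then $De^{-1/2}\geq(2C_1)^{-1/2}$.
\item If $D\leq\gamma$ and $C_1D^2<e/2$, then $e/2\leq|g(y)|\leq2e<\eta_0$ by \eqref{eq:F-error}.
Hence $CD\,\psi_0'(e/2)\geq CD\,\psi_0'(|g(y)|)\geq1$.
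\end{itemize}
Therefore \eqref{eq:GI} holds with $\psi(s):=C(\psi_0(s/2)+\sqrt s)$ for a large constant $C$.
\end{proof}

\section{Convergence and classification of stable equilibria}\label{sect:main}

We first solve the static problem, working directly on $(0,L)$.
The first step of the proof builds a competitor with the same energy and a corner.
This is a known device; compare \cite{GM,MYrigid}.

\begin{proposition}\label{prop:static}
Let $\vp$ be an equilibrium of the Neumann problem with $N\geq3$ branches.
If $\vp$ is a local minimizer of $E$ with prescribed mass, then $\vp$ is a separated compacton.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:structure}~(i), the complement of the branches in $[0,L]$ consists of closed intervals $P_0,\dots,P_N$, possibly points, ordered from left to right.
On them $\vp$ takes the values $c_-$ and $c_+$ alternately, and $0\in P_0$, $L\in P_N$.

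Suppose that $P_j$ is a point for some $1\leq j\leq N-1$, say with $\vp=c_+$ there.
Since $N\geq3$, there is $i\in\{j-2,j+2\}$ with $0\leq i\leq N$.
For small $s>0$ let $J_s$ be the component of $\{\vp>c_+-s\}$ containing $P_j$.
Let $y_s$ be a point with $\vp(y_s)=c_+-s$ on a branch adjacent to $P_i$.
Remove the arc of the graph over $J_s$ and reinsert it at $y_s$, translating the part in between by $|J_s|$.
The resulting function $\vp_s$ is continuous and has the same energy and mass as $\vp$.
Since $|J_s|\to0$ and $\vp\in C^1$, we have $\vp_s\to\vp$ in $W^{1,p}$.
For small $s$, therefore, $\vp_s$ is also a local minimizer.
Hence $\mu[\vp_s]$ is constant, and $\vp_s\in C^1$.
But at the point where the arc was removed, the one-sided derivatives of $\vp_s$ are nonzero and of opposite signs.
This is a contradiction.

Thus $P_1,\dots,P_{N-1}$ have positive length.
Evaluating $\mu[\vp]=m_0$ on $P_1$ and $P_2$ gives $W'(c_-)=W'(c_+)=m_0$.
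By Lemma~\ref{lem:structure}~(iii), $\vp$ is a compacton.

Suppose finally that $P_0$ is a point.
Translate the first layer to the left by a small $s>0$, discarding the part that leaves $(0,L)$ and lengthening $P_1$.
This strictly decreases the energy and changes the mass by $O(s)$.
Since $P_1$ and $P_2$ have positive length, we can restore the mass by translating the second layer by $O(s)$, which does not change the energy.
This contradicts local minimality.
The same argument applies to $P_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify functions on $(0,L)$ with even functions on $\T$.
Let $\A$ be the set of even functions in $X$ with the mass under consideration.
Theorem~\ref{thm:KL} remains true for this smaller set.

(i) A solution $u$ is bounded in $X$, since its mass is constant and its energy does not increase.
By Lemma~\ref{lem:omega} it is precompact, and its limit points as $t\to\infty$ are equilibria in $\A$.
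If all of them are constant, they coincide because of the mass, and $u$ converges.
Otherwise $u(t_k)\to\vp$ for some $t_k\to\infty$ and some nonconstant equilibrium $\vp$, and $E[u(t)]\geq E[\vp]$ for all $t$.
By Theorem~\ref{thm:KL}, Lemma~\ref{lem:trap} applies to $u(t_k+\cdot)$ for large $k$.
Hence $u$ converges in $X$.

(ii) Let $\vp$ be a nonconstant equilibrium, and let $\rho$ be given by Theorem~\ref{thm:KL}.
If $\vp$ is a local minimizer in $\A$, then $E\geq E[\vp]$ on $B_\rho$ after decreasing $\rho$, and $\vp$ is stable by Lemma~\ref{lem:trap}.
Conversely, suppose that $\vp$ is stable but not a local minimizer.
By Proposition~\ref{prop:existence} there is then a solution which stays in $B_\rho$ and satisfies $E[u(0)]<E[\vp]$.
Lemma~\ref{lem:omega} yields an equilibrium in $B_\rho$ with energy less than $E[\vp]$.
This contradicts \eqref{eq:GI}.

(iii) A stable equilibrium with at least three branches is a separated compacton by (ii) and Proposition~\ref{prop:static}.
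The converse is contained in Theorem~\ref{thm:compacton}.
\end{proof}

\begin{remark}
The proofs of (i) and (ii) apply without change to periodic boundary conditions.
\end{remark}

\appendix
\section{Existence of solutions}\label{sect:existence}

For completeness we construct solutions by implicit time discretization.

\begin{proposition}\label{prop:existence}
Assume \textup{(W)} and let $u_0\in X$.
Each of \eqref{eq:AC} and \eqref{eq:CH} has a solution with $u(0)=u_0$.
It can be chosen even if $u_0$ is even and, for \eqref{eq:AC}, odd if $u_0$ is odd.
\end{proposition}

\begin{proof}
Fix a time step $\tau>0$ and put $u^0:=u_0$.
Let $u^k$ minimize
\[
E[u]+\frac1{2\tau}\|u-u^{k-1}\|_{(k)}^2
\]
in the relevant symmetry class.
For \eqref{eq:AC}, $\|\cdot\|_{(k)}$ is the $L^2$-norm.
For \eqref{eq:CH} we prescribe the mass and set $\|g\|_{(k)}^2:=\int_\T b(u^{k-1})|\phi'|^2\,dx$, where $-(b(u^{k-1})\phi')'=g$.
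The Euler--Lagrange equations are
\[
\frac{u^k-u^{k-1}}{\tau}=-\mu[u^k]\qquad\text{and}\qquad\frac{u^k-u^{k-1}}{\tau}=\big(b(u^{k-1})\mu[u^k]'\big)',
\]
respectively.
They hold for all test functions, because both sides have the parity of $u^k$.

Fix $T>0$.
Comparing $u^k$ with $u^{k-1}$ and summing, we see that the piecewise constant interpolants $u_\tau$ are bounded in $L^\infty(0,T;X)$.
Likewise $\mu[u_\tau]$ is bounded in $L^2(0,T;Y^*)$, and the piecewise affine interpolants are bounded in $H^1(0,T;Y)$.
Here $Y^*$ is $L^2$ or $H^1$, respectively.
By the Arzel\`a--Ascoli theorem and a diagonal argument, along a sequence $\tau\to0$ and for every $T$, we have $u_\tau\to u$ uniformly on $\T\times[0,T]$ and $\mu[u_\tau]\rightharpoonup\bar\mu$ in $L^2(0,T;Y^*)$.
The limit satisfies the evolution equation with $\bar\mu$ in place of $\mu$.

To identify $\bar\mu$, we pass to the limit in
\[
\iint\frac{|v_x|^p}{p}\geq\iint\frac{|\partial_xu_\tau|^p}{p}+\iint\big(\mu[u_\tau]-W'(u_\tau)\big)(v-u_\tau),\qquad v\in L^\infty(0,T;X).
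\]
We find that $u$ minimizes $v\mapsto\iint\big(|v_x|^p/p-(\bar\mu-W'(u))v\big)$.
Hence $\bar\mu=\mu[u]$.

It remains to prove the energy identity.
We first check that $u\in L^2(0,T;Y^*)$, which is clear for \eqref{eq:AC}.
For \eqref{eq:CH}, the function $w_u$ vanishes somewhere on $\T$, so for a.e.\ $t$,
\[
\|u'\|_\infty^{2p-1}=\|w_u\|_\infty^{p'+1}\leq C\|u'\|_p^p\|w_u'\|_\infty\leq C(1+\|\mu[u]\|_{H^1}).
\]
Since $2p-1>1$, this gives $u\in L^2(0,T;H^1)$.

We now use the chain rule \cite[Lemme 3.3]{Brezis}.
It states that if $\Psi$ is convex and lower semicontinuous on a Hilbert space $Y$, $u\in H^1(0,T;Y)$, and $g\in L^2(0,T;Y^*)$ satisfies $g(t)\in\partial\Psi(u(t))$ a.e., then $\Psi(u)$ is absolutely continuous with derivative $\langle g,u_t\rangle$.
Apply it to $E+\frac K2\|\cdot\|_2^2$ with $g=\mu[u]+Ku$, and to $\frac K2\|\cdot\|_2^2$ with $g=Ku$.
Subtracting, we obtain $\frac{d}{dt}E[u]=\langle\mu[u],u_t\rangle$, which is the energy identity.
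Continuity of $u$ in $X$ then follows from Lemma~\ref{lem:compact}~(i).
\end{proof}

\end{document}
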